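\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\LWE}{\mathrm{LWE}}
\newcommand{\tw}{\widetilde{w}}

\title{The Complexity of Cayley Graph Sparsification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Cayley graph on a group $G$ is described by a list of generators, and a Cayley sparsifier shortens this list while approximately preserving the Laplacian. Sparsifiers with $\poly(\log|G|)$ generators exist in every finite group. Outside special cases such as $\F_2^k$, however, the known algorithms take time $\poly(|G|)$, which can be exponential in the length of the input. We determine how much of this cost is necessary.

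For every abelian group we give a tradeoff between running time and sparsifier size. Under a quantitative form of the learning with errors (LWE) assumption, the tradeoff is optimal for that group, up to a logarithmic factor in the exponent of the time and polynomial changes in the size. For a cyclic group of order $2^k$, the best size attainable in polynomial time is $2^{\widetilde\Theta(k^{1/3})}$, although size $O(k)$ exists. Size $\poly(k)$ takes time $2^{\widetilde\Theta(k)}$, and we attain it in time $|G|^{o(1)}$. The standard polynomial form of LWE already rules out polynomial-time sparsifiers of polylogarithmic size for cyclic groups, for symmetric groups, and for linear codes in the Lee metric. For arbitrary groups given as black boxes we prove, unconditionally, that the worst-case cost of sparsifying $\poly(\log|G|)$ generators is $\widetilde\Theta(\sqrt{|G|})$ group operations.

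These results rest on an equivalence that holds in every finite group. Up to polynomial factors, sparsification is the same problem as pointing to one generator that is a short word in the others.
\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

We study the time needed to sparsify a Cayley graph that is presented by its generators. We give new algorithms, and lower bounds that nearly match them.

Graph sparsification replaces a graph by a small weighted subgraph with approximately the same cuts \cite{BK96} or the same Laplacian \cite{SS11,BSS12}. It is useful because such subgraphs exist and can also be found quickly. Khanna, Putterman and Sudan \cite{KPS24} extended sparsification to linear codes. They deduced that every Cayley graph on $\F_2^k$ has a sparsifier that is again a Cayley graph and has $\widetilde O(k/\eps^2)$ generators. They left open whether this extends to other groups, and whether their sparsifiers can be found in polynomial time. Each question has since been answered positively on its own \cite{HLMPZ26,BKLM26,KPS25}. We show that the two answers cannot be combined, unless LWE is easy.

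\subsection{Cayley Graph Sparsification}

Throughout, $G$ is a finite group with at least three elements, logarithms are base two, and $k=\lceil\log|G|\rceil$. Let $\rho$ be the regular representation on $\R^G$, so that $(\rho(g)v)(x)=v(g^{-1}x)$. The Laplacian of a generator $g$ is
\[
L_g=(I-\rho(g))^{\top}(I-\rho(g))=2I-\rho(g)-\rho(g^{-1}).
\]
An input consists of elements $g_1,\dots,g_m\in G$ and integer weights $w_1,\dots,w_m\in[1,W]$. Its Laplacian is $L=\sum_i w_iL_{g_i}$.

\begin{definition}[Cayley sparsifier]
Let $\tw\in\R_{\ge0}^m$ and $\widetilde L=\sum_i\tw_iL_{g_i}$. The \emph{size} of $\tw$ is its number of nonzero entries. We call $\tw$ a \emph{$(1\pm\eps)$-sparsifier} if $(1-\eps)L\preceq\widetilde L\preceq(1+\eps)L$. It has \emph{distortion} $D\ge1$ if $D^{-1}L\preceq\widetilde L\preceq DL$.
\end{definition}

Algorithms are randomized and must succeed with probability at least $2/3$ on every input. We write $\poly$ for a polynomial in $m$, $k$, $\log W$ and $1/\eps$, and we abbreviate
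\[
\Phi=\log^2(2mW)/\eps^2 .
\]

\subsection{Motivation}

The reason to ask for a sparsifier that is itself a Cayley graph is that a list of generators can be exponentially shorter than a list of edges. One would therefore like to compute the sparsifier in time polynomial in the length of the list. For $\F_2^k$ this was achieved in \cite{KPS25}, using linear algebra over $\F_2$.

For general groups, Hsieh, Lee, Mohanty, Putterman and Zhang \cite{HLMPZ26} and Basu, Kothari, Liu and Meka \cite{BKLM26} proved that $\poly(k)/\eps^2$ generators suffice. For abelian groups, Basu, Kothari, Meka and Tudose \cite{BKMT26} reached the optimal bound $O(k/\eps^2)$. All three algorithms work with the full graph or its full spectrum and take time $\poly(|G|)$. To our knowledge, even for cyclic groups, no algorithm achieved size $\poly(k)$ in time $|G|^{o(1)}$, and no computational lower bound was known.

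\subsection{Main Results}

Let $G=\Z_{q_1}\times\dots\times\Z_{q_r}$ be an abelian group written with its invariant factors $q_1\mid q_2\mid\dots\mid q_r$. Any explicit product of cyclic groups can be put in this form in polynomial time \cite{KB79}. For $s\ge2$ define
\[
k_s(G)=\sum_{j:\,q_j>s}\log q_j
\qquad\text{and}\qquad
\kappa(G,s)=\frac{k_s(G)}{\log^2s}.
\]
The quantity $\kappa(G,s)$ governs the time needed to reach size polynomial in $s$.

\begin{theorem}\label{thm:upper}
Let $G$ be abelian, let $k\le s\le|G|$, and let $\kappa=\kappa(G,s)$. A $(1\pm\eps)$-sparsifier of size $s^{O(1)}\Phi$ can be computed in time $(2+\kappa)^{O(2+\kappa)}\cdot\poly$.
\end{theorem}

The matching lower bound assumes that distinguishing LWE samples in dimension $n$ modulo $q$ takes time $2^{\Omega(n/\log q)}$. This is Hypothesis~\ref{hyp:exp}. The known lattice attacks have a further logarithmic factor in the exponent, so the hypothesis is weaker than their optimality.

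\begin{theorem}\label{thm:lower}
Assume Hypothesis~\ref{hyp:exp}. There are constants $c,C>0$ such that the following holds for every abelian $G$ and every integer $s\ge k$. An algorithm that turns any $4s$ generators of unit weight into a sparsifier of size at most $s$ and distortion at most $s$ has running time at least
\[
2^{c\,\kappa(G,s^C)}/s^C .
\]
\end{theorem}

The two theorems apply to each group individually. Small invariant factors cost nothing, which is why $\F_2^k$ is easy. Large invariant factors contribute their logarithms to the exponent.

Our next theorem is unconditional and covers non-abelian groups. In the \emph{black-box model}, elements have unique encodings, $k$ is known, and products and inverses are obtained from an oracle.

\begin{theorem}\label{thm:blackbox}
In every black-box group, a $(1\pm\eps)$-sparsifier of size $O(k^5\Phi)$ can be computed in time $\sqrt{|G|}\cdot\poly$. Conversely, suppose that a black-box algorithm makes at most $T$ queries and turns any $m$ unit-weight generators of a group of prime order $p$ into a sparsifier of size at most $m/4$ and distortion $D$. Then
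\[
(T+m)^2\ \ge\ \frac{p}{240\,D\sqrt m\,\ln(2p)} .
\]
\end{theorem}

All three theorems come from a reformulation of sparsification that does not mention eigenvalues.

\begin{definition}[Selector]
An index $i$ of a list $h_1,\dots,h_n\in G$ is \emph{$\ell$-redundant} if $h_i$ is a product of at most $\ell$ factors $h_j^{\pm1}$ with $j\ne i$. For $n\ge2$ and $\ell\ge1$, an \emph{$(n,\ell)$-selector of cost $T$} takes a list of $n$ elements and a number $\delta\in(0,1)$. It runs in time $T\log(2/\delta)$ and outputs an index that is $\ell$-redundant with probability at least $1-\delta$. It does not have to output the word.
\end{definition}

\begin{theorem}\label{thm:equiv}
Let $G$ be any finite group.
\begin{enumerate}
\item Given an $(n,\ell)$-selector of cost $T$, one can compute $(1\pm\eps)$-sparsifiers of size $O(n^2\ell^2k\,\Phi)$ in time $T\cdot\poly$.
\item Suppose that an algorithm turns any $n$ unit-weight generators into a sparsifier of size at most $n/4$ and distortion $D$ in time $T\ge n$. Then there is an $(n,\,3D\sqrt n\ln(2|G|))$-selector of cost $O(T\log n)$.
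\end{enumerate}
\end{theorem}

\subsection{Applications}

\paragraph{Circulant graphs.} The hardest abelian groups of a given order are the cyclic ones. For them, the tradeoff has the following endpoints.

\begin{corollary}\label{cor:cyclic}
In every abelian group, size $k^{O(1)}\Phi$ is attainable in time $2^{O(k/\log k)}\cdot\poly$, and size $2^{O((k\log k)^{1/3})}\Phi$ is attainable in polynomial time. For cyclic groups and $\eps=1/2$, Hypothesis~\ref{hyp:exp} implies that size $k^{O(1)}$ requires time $2^{\Omega(k/\log^2k)}$, and that polynomial-time algorithms require size $2^{\Omega(k^{1/3})}$.
\end{corollary}

\paragraph{Lattice problems and permutation groups.} The qualitative statement needs only the usual assumption that LWE has no polynomial-time distinguisher (Hypothesis~\ref{hyp:poly}). Some lattice assumption is unavoidable for abelian groups.

\begin{corollary}\label{cor:poly}
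Under Hypothesis~\ref{hyp:poly}, no polynomial-time algorithm achieves size $k^{O(1)}$ and distortion $k^{O(1)}$ on all cyclic groups, or on all symmetric groups. On the other hand, if the shortest vector problem can be approximated within a polynomial factor in polynomial time, then size $k^{O(1)}\Phi$ is attainable in polynomial time in every abelian group.
\end{corollary}

\paragraph{Codes in the Lee metric.} The \emph{Lee weight} of $a\in\{0,\dots,q-1\}$ is $\min(a,q-a)$, and the Lee weight of a word is the sum over its coordinates. A Lee sparsifier of a code is a reweighting of the coordinates that approximately preserves the Lee weight of every codeword. For Hamming weight, near-linear code sparsifiers are computable in polynomial time \cite{KPS25}. The Lee metric behaves differently.

\begin{corollary}\label{cor:lee}
The bounds of Theorem~\ref{thm:upper} with $G=\Z_q^r$ hold for Lee sparsifiers of linear codes given by an $m\times r$ generator matrix over $\Z_q$. Under Hypothesis~\ref{hyp:poly}, for every constant $a$ there are primes $q=r^{O(1)}$ for which no polynomial-time algorithm finds Lee sparsifiers of size $r^a$ and distortion $r^a$.
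\end{corollary}

\subsection{Proof Techniques}

If $g$ is a short word in a set $B$, then $L_g$ is dominated by the Laplacian of $B$. This is a triangle inequality. It was combined in \cite{HLMPZ26} with collisions among subset products to show that few generators are important. We also prove the converse, by testing against a function that decays exponentially with word length. The argument is related to the spectral diameter bound of Alon and Milman \cite{AM85}. It shows that every generator dropped by a sparsifier is a short word in the retained ones.

For the algorithms, we need many \emph{disjoint} short words for one generator, since these certify that it may be sampled at a low rate. Disjoint short paths play this role for graphs in \cite{KP12,KX16}. A selector does not let us choose which generator it returns, and a greedy coloring argument gets around this. In a black-box group, the selector is a birthday search for the collisions of \cite{HLMPZ26}.

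In an abelian group, lattice reduction finds short integer relations, but a short relation is not enough. The equation $2g=0$, for example, says nothing about whether $g$ can be dropped. We need a relation in which some coefficient equals one. We obtain it by building a sublattice of relations that has short generators, large rank and small determinant. The last two properties force some coordinate to have greatest common divisor one.

For the lower bounds, we take generators that are all nearly annihilated by a hidden character and insert one random generator among them. The inserted generator is not a short word in the others, so a sparsifier must keep it. If the others look random, an algorithm cannot tell which one it is. We place LWE samples in an arbitrary abelian group with a digit encoding modeled on the modulus--dimension switching of Brakerski et al.\ \cite{BLPRS13}. The black-box bound uses Shoup's simulation argument \cite{Sho97}.

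\subsection{Organization}

Section~\ref{sec:words} relates word length to domination of Laplacians. Section~\ref{sec:prelim} states the outside results and the hypotheses that we use. Section~\ref{sec:equiv} proves Theorem~\ref{thm:equiv}, and Section~\ref{sec:blackbox} proves Theorem~\ref{thm:blackbox}. Sections~\ref{sec:upper} and~\ref{sec:lower} prove Theorems~\ref{thm:upper} and~\ref{thm:lower}. The corollaries are derived in Section~\ref{sec:apps}.

\section{A Word-Length Bound for Laplacians}\label{sec:words}

For $B\subseteq G$, let $|g|_B$ be the least number of factors from $B\cup B^{-1}$ whose product is $g$. We set $|g|_B=\infty$ if $g\notin\langle B\rangle$.

\begin{lemma}\label{lem:short}
If $|g|_B\le\ell$, then $L_g\preceq\ell^2\sum_{h\in B}L_h$.
\end{lemma}

\begin{proof}
Write $g=h_1\cdots h_t$ with $t\le\ell$ and $h_j\in B\cup B^{-1}$. Then
\[
I-\rho(g)=\sum_{j=1}^t\rho(h_1\cdots h_{j-1})\,(I-\rho(h_j)).
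\]
The matrices $\rho(\cdot)$ are orthogonal and $L_h=L_{h^{-1}}$. Hence, for every vector $v$,
\[
\|(I-\rho(g))v\|\le\sum_j\|(I-\rho(h_j))v\|\le\ell\Big(\sum_{h\in B}v^\top L_hv\Big)^{1/2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:converse}
Suppose that $L_g\preceq\sum_{h\in B}c_hL_h$, where $c_h\ge0$, $\sum_hc_h\le K$ and $K\ge1$. Then $|g|_B\le3\sqrt K\ln(2|G|)$.
\end{lemma}

\begin{proof}
Let $\eta=1/(3\sqrt K)$ and $v(x)=e^{-\eta|x|_B}$, with $e^{-\infty}=0$. For $h\in B$, the lengths of $x$ and $h^{-1}x$ are both infinite or differ by at most one. Therefore
\[
|v(h^{-1}x)-v(x)|\le(e^\eta-1)v(x)\le2\eta\,v(x),
\]
and $v^\top L_hv\le4\eta^2\|v\|^2$. The hypothesis now gives
\[
2\|v\|^2-2\langle v,\rho(g)v\rangle=v^\top L_gv\le4\eta^2K\|v\|^2=\tfrac49\|v\|^2 .
\]
Since $v(1)=1$, we have $\|v\|\ge1$, and so $\langle v,\rho(g)v\rangle\ge1/2$.

On the other hand, $|g|_B\le|x|_B+|g^{-1}x|_B$ for every $x$. Thus
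\[
\langle v,\rho(g)v\rangle=\sum_xv(x)v(g^{-1}x)\le|G|\,e^{-\eta|g|_B}.
\]
Comparing the two bounds proves the lemma.
\end{proof}

\begin{corollary}\label{cor:dropped}
Let $\tw$ be a sparsifier of distortion $D$ for unit-weight generators $g_1,\dots,g_m$. Every index $j$ with $\tw_j=0$ is $\ell$-redundant for $\ell=3D\sqrt m\ln(2|G|)$.
\end{corollary}

\begin{proof}
The trace of $L_g$ is $2|G|$ for $g\ne1$, and $L_1=0$. Taking traces in $\widetilde L\preceq DL$ gives $\sum_{i:g_i\ne1}\tw_i\le Dm$. We also have $L_{g_j}\preceq L\preceq D\widetilde L$. Apply Lemma~\ref{lem:converse} with $B=\{g_i:\tw_i>0,\ g_i\ne1\}$ and $K=D^2m$.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

\subsection{A Probabilistic Bound}

\begin{fact}[Matrix Chernoff bound \cite{Tro12}]\label{fact:chernoff}
Let $X_i$ be independent positive semidefinite matrices of order $N$ with $\|X_i\|\le R$ and $\sum_i\mathbb E X_i=I$. For $0<\eps<1$, all eigenvalues of $\sum_iX_i$ lie in $[1-\eps,1+\eps]$ with probability at least $1-2Ne^{-\eps^2/(3R)}$.
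\end{fact}

Deterministic summands need not satisfy the norm bound, since they can be split into small pieces.

\subsection{Lattices}

We use the following standard facts about rational lattices.
\begin{itemize}
\item (Minkowski.) A lattice $\Lambda$ of rank $t\ge1$ has a nonzero vector of norm at most $\sqrt t\,\det(\Lambda)^{1/t}$.
\item Let $V$ be a subspace spanned by vectors of $\Lambda$, and let $\pi$ be the orthogonal projection onto $V^\perp$. Then $\det\Lambda=\det(\Lambda\cap V)\cdot\det\pi(\Lambda)$. The zero lattice has determinant $1$.
\item (Nearest plane \cite{Bab86}.) Let $v_1,\dots,v_t$ be a basis of $V$ whose Gram--Schmidt vectors have norm at most $\beta$. From any vector of $V$ one can efficiently subtract an integer combination of the $v_j$ so that the remainder has norm at most $\beta\sqrt t/2$.
\item Bases of kernels, intersections and projections, and preimages under projections, can be computed in polynomial time through the Hermite normal form \cite{KB79}.
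\end{itemize}

A \emph{$\gamma$-approximation for SVP} returns a nonzero lattice vector at most $\gamma$ times as long as the shortest one.

\begin{fact}[Block reduction \cite{Sch87,GN08,ALNS20}, with the exact algorithm of \cite{MV13}]\label{fact:bkz}
There is a constant $c$ such that, for all integers $d\ge1$ and $b\ge2$, SVP in rational lattices of rank at most $d$ has a deterministic $b^{c(1+d/b)}$-approximation. Its running time is $2^{O(b)}$ times a polynomial in the input length.
\end{fact}

\subsection{Learning with Errors}

Let $\chi_n$ be the distribution on $\Z$ that gives $t$ probability proportional to $e^{-\pi t^2/n^2}$. The only property of $\chi_n$ that we use is that its second moment is at most $n^2$.

In the problem $\LWE(n,q)$, a secret $x\in\Z^n$ has independent entries drawn from $\chi_n$. A sample is a vector $(\langle a,x\rangle+e,\;a)\in\Z_q^{n+1}$, where $a\in\Z_q^n$ is uniform and $e\sim\chi_n$. A \emph{distinguisher} accepts a sequence of such samples with probability at least $1/3$ higher than it accepts a sequence of uniform vectors.

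\begin{hypothesis}[Polynomial LWE]\label{hyp:poly}
For every polynomially bounded sequence of primes $q(n)\ge n^2$, no polynomial-time algorithm is a distinguisher for $\LWE(n,q(n))$ for all large $n$.
\end{hypothesis}

This is the usual assumption, in the form with a short secret \cite{ACPS09}. It follows from the worst-case quantum hardness of approximating standard lattice problems within polynomial factors \cite{Reg09,PRS17}.

\begin{hypothesis}[Exponential LWE]\label{hyp:exp}
There are constants $c_0>0$ and $n_0\ge1$ such that, for all $n\ge n_0$ and all primes $q\ge n^2$, every circuit that is a distinguisher for $\LWE(n,q)$ with at most $q$ samples has size at least $2^{c_0n/\log q}$.
\end{hypothesis}

For comparison, the standard attack by lattice reduction \cite{MR09} takes time $2^{O(b)}$ times a polynomial, where $b/\log b$ is of order $n/\log q$.

\section{Sparsifiers and Selectors}\label{sec:equiv}

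In this section we prove Theorem~\ref{thm:equiv}. The proof of its first part uses only one property of the matrices $L_g$. We isolate that property so that we can reuse the argument for codes.

Call a family $(M_g)_{g\in G}$ of positive semidefinite matrices of order $|G|$ \emph{length-dominated} if, for $\ell\ge1$, the condition $|g|_B\le\ell$ implies $M_g\preceq\ell^2\sum_{h\in B}M_h$. By Lemma~\ref{lem:short}, the Laplacians form such a family. Fix a length-dominated family and put $M=\sum_iw_iM_{g_i}$. The algorithm below never looks at these matrices.

\subsection{Finding Disjoint Words}

For now, assume that every call to the $(n,\ell)$-selector returns a correct answer.

\begin{lemma}\label{lem:petals}
Let $t\ge1$ be an integer, and let $X\subseteq[m]$ have at least $2tn^2$ elements. With at most $t|X|$ calls to the selector and polynomial additional time, one can find $i\in X$ and disjoint sets $P_1,\dots,P_t\subseteq X\setminus\{i\}$ such that $g_i$ is a word of length at most $\ell$ in $\{g_j:j\in P_a\}$ for each $a$.
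\end{lemma}

\begin{proof}
For each $i\in X$ we maintain a collection of disjoint sets of $n-1$ indices, each of which expresses $g_i$ as required. All collections start empty. We stop when one of them contains $t$ sets.

Suppose that we have not stopped, and let $F_i$ be the union of the collection of $i$. Then $|F_i|\le(t-1)(n-1)$. Form the graph on $X$ that joins each $i$ to every element of $F_i$. Any $y$ vertices span at most $y(t-1)(n-1)$ edges, so every subgraph has a vertex of degree at most $2(t-1)(n-1)$. The graph can therefore be colored greedily with at most $2tn$ colors.

Some color class contains $n$ indices, and we run the selector on them. If it returns $i$, the other $n-1$ indices avoid $F_i$, so we may add them as a new set to the collection of $i$. Each call adds one set, which bounds the number of calls.
\end{proof}

\subsection{The Sparsification Algorithm}

The algorithm assigns a number $\tau_i$ to each generator and then samples.
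\begin{enumerate}
\item Split the indices into at most $\log(2W)$ classes, according to the value of $\lfloor\log w_i\rfloor$.
\item Process each class $X$ as follows. While $|X|\ge2n^2$, apply Lemma~\ref{lem:petals} with $t=\lfloor|X|/(2n^2)\rfloor$. For the index $i$ that it returns, set $\tau_i=8n^2\ell^2/|X|$ and then remove $i$ from $X$. Set $\tau_i=1$ for the indices that remain at the end.
\item Let $p_i$ be $\min(1,30k\tau_i/\eps^2)$, rounded up to a power of two. Independently for each $i$, set $\tw_i=w_i/p_i$ with probability $p_i$, and set $\tw_i=0$ otherwise.
\end{enumerate}

\begin{claim}\label{clm:tau}
We have $w_iM_{g_i}\preceq\tau_iM$ for every $i$, and $\sum_i\tau_i=O(n^2\ell^2\log^2(2mW))$.
\end{claim}

\begin{proof}
The first assertion is trivial when $\tau_i=1$. Otherwise, consider the moment when $i$ is removed from $X$. Summing the domination inequality over the disjoint sets $P_a$ gives $tM_{g_i}\preceq\ell^2\sum_{j\in X}M_{g_j}$. Since $w_i\le2w_j$ for $j\in X$, we obtain $w_iM_{g_i}\preceq(2\ell^2/t)M$. Finally, $t\ge|X|/(4n^2)$, so $2\ell^2/t\le\tau_i$.

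Each class contributes at most $2n^2+8n^2\ell^2\sum_{y\le m}1/y$ to the sum. This gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}(1)]
There are at most $m^3$ calls to the selector. With $\delta=1/(20m^3)$, all of them are correct with probability at least $19/20$. Condition on this event.

Restrict all matrices to the range of $M$, and let $X_i=\tw_iM^{-1/2}M_{g_i}M^{-1/2}$. The expectations of the $X_i$ sum to the identity. If $p_i=1$, then $X_i$ is deterministic. Otherwise Claim~\ref{clm:tau} gives $\|X_i\|\le\tau_i/p_i\le\eps^2/(30k)$. By Fact~\ref{fact:chernoff},
\[
(1-\eps)M\preceq\sum_i\tw_iM_{g_i}\preceq(1+\eps)M
\]
except with probability $2|G|e^{-10k}<1/20$.

The expected size is at most $60k\eps^{-2}\sum_i\tau_i=O(n^2\ell^2k\,\Phi)$. By Markov's inequality, the size exceeds twenty times this bound with probability at most $1/20$.
\end{proof}

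\subsection{The Converse}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}(2)]
Run the sparsification algorithm $O(\log(n/\delta))$ times independently, and output the index that is dropped most often.

A single run drops at least $\frac23\cdot\frac34n=n/2$ indices in expectation. Some index is therefore dropped with probability at least $1/2$. By Corollary~\ref{cor:dropped}, an index that is not redundant can be dropped only when the run fails, which has probability at most $1/3$. By Hoeffding's inequality, with probability at least $1-\delta$ every empirical frequency differs from its mean by less than $1/12$. In that case the output is redundant.
\end{proof}

\section{Black-Box Groups}\label{sec:blackbox}

\subsection{The Algorithm}

\begin{lemma}\label{lem:birthday}
Every black-box group has a $(k+6,\,2k+12)$-selector of cost $\sqrt{|G|}\cdot k^{O(1)}$.
\end{lemma}

\begin{proof}
Let $n=k+6$ and $U=2^k$. For $S\subseteq[n]$, let $h_S$ be the product of the $h_i$ with $i\in S$, taken in increasing order. Draw $K=\lceil2\sqrt U\rceil+1\le4\sqrt U$ independent uniform subsets and sort the encodings of their products.

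For independent samples from a distribution on $U$ values, the probability that all samples are distinct is largest when the distribution is uniform. The products are therefore all distinct with probability at most $e^{-K(K-1)/(2U)}\le e^{-2}$. Two of the subsets coincide with probability at most $K^2/2^{n+1}\le1/8$. So with probability more than $1/2$ we find $S\ne S'$ with $h_S=h_{S'}$. Repeating the experiment reduces the failure probability to $\delta$.

Let $i$ be the least index that lies in exactly one of the two sets, say in $S$. Cancelling the common initial factors gives
\[
h_i=h_{S'\cap(i,n]}\;h_{S\cap(i,n]}^{-1},
\]
so $i$ is $2n$-redundant.
\end{proof}

Together with Theorem~\ref{thm:equiv}(1), this proves the first half of Theorem~\ref{thm:blackbox}.

\subsection{The Lower Bound}

We use the model of \cite{Sho97}. The group is $\Z_p$, and its elements are encoded by a uniformly random injection. A query returns the encoding of the sum or the difference of two elements whose encodings the algorithm has already seen.

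\begin{proof}[Proof of the second half of Theorem~\ref{thm:blackbox}]
Let $\ell=3D\sqrt m\ln(2p)$ and $K=\lfloor p/(40\ell)\rfloor$. We must show that $(T+m)^2\ge p/(80\ell)$. This is trivial if $K=0$ or $T+m\ge p$, so assume otherwise. In particular $p\ge40$.

Choose $j\in[m]$ uniformly. Let $g_j$ be uniform in $\Z_p$, and let the other $g_i$ be independent and uniform in $\{-K,\dots,K\}$. Words of length at most $\ell$ in the other generators take at most $2\ell K+1\le p/10$ values. Hence $j$ is $\ell$-redundant with probability at most $1/10$.

Let $E$ be the event that the output has size at most $m/4$ and keeps $j$. By Corollary~\ref{cor:dropped}, $\Pr[E]\ge2/3-1/10$.

Now run the algorithm symbolically. Treat the generators as indeterminates, so that each element seen is a linear form over $\Z_p$, and give distinct forms distinct random encodings. This run is independent of $j$ and of the $g_i$. In it, $E$ has probability at most $1/4$.

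The real and symbolic runs can be coupled to agree unless two distinct forms in the symbolic run take the same value at $(g_1,\dots,g_m)$. A fixed nonzero form vanishes there with probability at most $1/(2K+1)$, and there are at most $T+m$ forms. Thus
\[
\frac{(T+m)^2}{2(2K+1)}\ \ge\ \frac23-\frac1{10}-\frac14\ >\ \frac14 .
\]
Since $2K+1\ge p/(40\ell)$, the bound follows.
\end{proof}

\section{Sparsifying Abelian Cayley Graphs}\label{sec:upper}

In this section $G$ is abelian and written additively. We build a selector from an approximation algorithm for SVP.

\begin{theorem}\label{thm:selector}
Let $1\le u\le|G|$ and $1\le d\le k$ be integers, and suppose that we have a $\gamma$-approximation for SVP in rank at most $d$. Put
\[
n=k+d\qquad\text{and}\qquad\beta=u\,\gamma\sqrt d\;|uG|^{1/d}.
\]
Then there is an $(n,\,2n^{3/2}\beta^2)$-selector that calls the SVP algorithm at most $n$ times. The inputs to these calls have length polynomial in $k$ and $\log\beta$, and the remaining work takes time polynomial in the same quantities.
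\end{theorem}

Let $h_1,\dots,h_n$ be the input. Its lattice of relations is
\[
\Lambda=\Big\{a\in\Z^n:\sum_ia_ih_i=0\Big\}.
\]
The quotient $\Z^n/\Lambda$ is the subgroup generated by the input. Hence $\Lambda$ has rank $n$ and $\det\Lambda\le2^k$.

\subsection{A Sublattice with Short Generators}

\begin{lemma}\label{lem:sublattice}
Within the resources of Theorem~\ref{thm:selector}, one can compute a basis of a sublattice $\Lambda_0\subseteq\Lambda$ such that
\begin{enumerate}
\item $\Lambda_0$ has rank at least $k+1$;
\item $\det\Lambda_0\le2^k$;
\item $\Lambda_0$ is generated by vectors of norm at most $\beta\sqrt n$.
\end{enumerate}
\end{lemma}

\begin{proof}
We grow a sequence of linearly independent vectors in $\Lambda$. Each has norm at most $\beta\sqrt n$, and each Gram--Schmidt vector has norm at most $\beta$. Let $V$ be the span of the current sequence, let $t=n-\dim V$, and let $\pi$ be the projection onto $V^\perp$. There are two ways to extend the sequence.

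\emph{Case 1: $t\ge d$.} Choose a set $J$ of $d$ coordinates whose unit vectors are linearly independent modulo $V$. The lattice
\[
\Big\{a\in\Z^J:\sum_{j\in J}a_j(uh_j)=0\Big\}
\]
has rank $d$ and determinant at most $|uG|$. By Minkowski's theorem, the SVP algorithm finds in it a nonzero vector $a$ of norm at most $\gamma\sqrt d\,|uG|^{1/d}$. The vector $ua$ belongs to $\Lambda$ and has norm at most $\beta$. It lies outside $V$ by the choice of $J$. We append it.

\emph{Case 2: $1\le t<d$ and $\det\pi(\Lambda)<1$.} The SVP algorithm finds a nonzero $y\in\pi(\Lambda)$ with $\|y\|\le\gamma\sqrt t\le\beta$. Compute a preimage of $y$ in $\Lambda$, and reduce its component in $V$ by the nearest plane procedure. The result has Gram--Schmidt vector $y$ and squared norm at most $\beta^2+\beta^2(n-1)/4\le\beta^2n$. We append it.

After at most $n$ steps neither case applies. Then $t<d$ and $\det\pi(\Lambda)\ge1$. Set $\Lambda_0=\Lambda\cap V$. Its rank is $n-t\ge k+1$, and
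\[
\det\Lambda_0=\det\Lambda/\det\pi(\Lambda)\le2^k.
\]
Every vector of $\Lambda_0$ differs from an integer combination of our sequence by a vector of $\Lambda_0$ of norm at most $\beta\sqrt n/2$. These remainders, together with the sequence, generate $\Lambda_0$.

All stored vectors are integral with norm at most $\beta\sqrt n$. Consequently, every lattice used above has a description of length polynomial in $k$ and $\log\beta$.
\end{proof}

\subsection{A Relation with a Unit Coefficient}

For $i\in[n]$, let $c_i\ge0$ be the greatest common divisor of the $i$th coordinates of the vectors in $\Lambda_0$. It can be computed from any basis.

\begin{claim}\label{clm:gcd}
Some $c_i$ equals $1$.
\end{claim}

\begin{proof}
Write a basis of $\Lambda_0$ as the columns of an integer matrix. Choose a set $S$ of rows that gives a nonzero maximal minor, so that $|S|\ge k+1$. For $i\in S$, row $i$ is nonzero and divisible by $c_i$. Hence $c_i\ge1$, and the minor has absolute value at least $\prod_{i\in S}c_i$.

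By the Cauchy--Binet formula, the absolute value of the minor is at most $\det\Lambda_0\le2^k$. The $c_i$ with $i\in S$ therefore cannot all be at least $2$.
\end{proof}

\begin{claim}\label{clm:bezout}
If $c_i=1$, then $i$ is $2n^{3/2}\beta^2$-redundant.
\end{claim}

\begin{proof}
Let $B=\beta\sqrt n\ge1$, and take generators of $\Lambda_0$ of norm at most $B$. Their $i$th coordinates are integers of absolute value at most $B$ with greatest common divisor $1$. Fix a nonzero one, $c$.

The residues of these integers generate $\Z_{|c|}$. So some sum $\sigma$ of at most $|c|-1$ of them, with repetition, is congruent to $1$ modulo $c$. Write $\sigma-1=zc$. Then $|z|\le((|c|-1)B+1)/|c|\le B$.

Thus $1=\sigma-zc$ is a signed sum of at most $2B$ of the coordinates. The same signed sum of the generators is a relation $a\in\Lambda$ with $a_i=1$ and
\[
\|a\|_1\le2B\cdot B\sqrt n=2n^{3/2}\beta^2.
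\]
The equation $h_i=-\sum_{j\ne i}a_jh_j$ gives the required word.
\end{proof}

The selector outputs any $i$ with $c_i=1$. This proves Theorem~\ref{thm:selector}.

\subsection{Choosing the Parameters}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $u$ be the largest invariant factor that is at most $s$, or let $u=1$ if there is none. Every invariant factor that is at most $s$ divides $u$, so $|uG|\le2^{k_s}$, where $k_s=k_s(G)$. Set
\[
d=\max\{1,\lceil k_s/\log s\rceil\}
\qquad\text{and}\qquad
b=\lceil(2+\kappa)\log(2+\kappa)\rceil .
\]
Then $d\le k$, $|uG|^{1/d}\le s$ and $d\le1+\kappa\log s$.

Since $\kappa\le k\le s$, we have $\log b=O(\log s)$. We also have $(\log b)/b=O(1/(2+\kappa))$. The approximation factor in Fact~\ref{fact:bkz} therefore satisfies
\[
\log\gamma=O\Big(\log b+\frac{d\log b}{b}\Big)=O(\log s).
\]
Hence $\beta=s^{O(1)}$. Theorem~\ref{thm:selector} gives a $(k+d,\,s^{O(1)})$-selector of cost $2^{O(b)}k^{O(1)}$, and Theorem~\ref{thm:equiv}(1) completes the proof.
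\end{proof}

\section{Hardness for Abelian Groups}\label{sec:lower}

We first give an unconditional reduction. For $y\in\R/\Z$, let $\|y\|$ be the distance from $y$ to $0$.

\begin{theorem}\label{thm:reduction}
Let $G=\Z_{q_1}\times\dots\times\Z_{q_r}$, and let $s,n,q$ be positive integers with
\[
q\ge2\cdot10^5\,Dsk^4
\qquad\text{and}\qquad
n+1\le\sum_j\lfloor\log_qq_j\rfloor .
\]
Suppose that an algorithm turns any $4s$ unit-weight generators of $G$ into a sparsifier of size at most $s$ and distortion $D$, in time $T$. Then $\LWE(n,q)$ has a distinguisher that uses fewer than $4s$ samples and runs in time $T+(sk)^{O(1)}$.
\end{theorem}

\subsection{Encoding Samples as Group Elements}

\begin{lemma}\label{lem:encode}
There is a polynomial-time map $\psi:\Z_q^{n+1}\to G$ with the following property. For every $z\in\Z^{n+1}$ there is a homomorphism $\theta_z:G\to\R/\Z$ such that
\[
\big\|\theta_z(\psi(y))-\langle z,y\rangle/q\big\|\le2\|z\|_1/q
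\qquad\text{for all }y\in\Z_q^{n+1}.
\]
\end{lemma}

\begin{proof}
Distribute the $n+1$ coordinates among the cyclic factors, giving at most $\lfloor\log_qq_j\rfloor$ of them to the $j$th factor. A factor that receives no coordinates is set to zero. It suffices to treat one factor and then add the homomorphisms.

So let $\Z_N$ receive the coordinates $y_0,\dots,y_{t-1}\in\{0,\dots,q-1\}$, where $q^t\le N$. Put
\[
\xi=\sum_{i<t}y_iq^{-i-1},\qquad
\psi(y)=\lfloor N\xi\rfloor,\qquad
c=\sum_{i<t}z_iq^i,\qquad
\theta_z(g)=cg/N .
\]
Modulo $1$, the number $q^i\xi$ differs from $y_i/q$ by less than $1/q$. Hence
\[
\big\|c\xi-\langle z,y\rangle/q\big\|\le\|z\|_1/q.
\]
Replacing $\xi$ by $\psi(y)/N$ changes $c\xi$ by at most $|c|/N\le\|z\|_1q^{t-1}/N\le\|z\|_1/q$.
\end{proof}

\subsection{The Distinguisher}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Let $m=4s$. The distinguisher receives $m-1$ vectors and inserts a fresh uniform vector at a uniformly random position $j\in[m]$. Call the resulting list $y^{(1)},\dots,y^{(m)}$. It runs the sparsification algorithm on $g_i=\psi(y^{(i)})$. It accepts if the output has size at most $s$ and keeps $j$.

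If the received vectors are uniform, then the list is independent of $j$. The acceptance probability is then at most $s/m=1/4$.

Now suppose that they are LWE samples with secret $x$. Put
\[
B=10n\sqrt{m+n}\qquad\text{and}\qquad\ell=3D\sqrt m\ln(2|G|).
\]
Using $n\le k$, $m+n\le5sk$ and $\ln(2|G|)\le2k$, the hypothesis on $q$ gives $q\ge500\,\ell nB$.

By Markov's inequality for the second moment, with probability at least $99/100$ all errors and all entries of $x$ have absolute value at most $B$. Condition on this event. Let $z=(1,-x)$ and $\alpha=5nB/q$. For $i\ne j$, the inner product $\langle z,y^{(i)}\rangle$ is congruent modulo $q$ to the error of that sample. Lemma~\ref{lem:encode} gives
\[
\|\theta_z(g_i)\|\le\frac{B+2(1+nB)}q\le\alpha\qquad(i\ne j).
\]

If $j$ is $\ell$-redundant, then $\|\theta_z(g_j)\|\le\ell\alpha$. By Lemma~\ref{lem:encode} again, this forces $\|\langle z,y^{(j)}\rangle/q\|\le(\ell+1)\alpha$. But $\langle z,y^{(j)}\rangle$ is uniform modulo $q$, because the first entry of $z$ is $1$. So $j$ is $\ell$-redundant with probability at most
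\[
2(\ell+1)\alpha+1/q\le1/20.
\]

If $j$ is not $\ell$-redundant and the algorithm succeeds, then $j$ is kept, by Corollary~\ref{cor:dropped}. The acceptance probability is therefore at least $2/3-1/100-1/20$, which exceeds $1/4+1/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Choose a prime $q$ between $2\cdot10^5s^6$ and $4\cdot10^5s^6$. Since $s\ge k\ge2$, we have $q\le s^C$ for $C=25$. Let $n=\sum_j\lfloor\log_qq_j\rfloor-1$ and $\kappa=\kappa(G,s^C)$. Every $q_j>s^C$ satisfies $\lfloor\log_qq_j\rfloor\ge(\log q_j)/(2\log q)$. It follows that
\[
\frac n{\log q}\ \ge\ \frac\kappa2-1 .
\]
If $n<n_0$, then $\kappa$ is bounded by a constant and the claim is trivial for small $c$.

Otherwise, apply Theorem~\ref{thm:reduction} with $D=s$. Here $q\ge n^2$ and $q\ge4s$, so Hypothesis~\ref{hyp:exp} applies. If the algorithm runs in time $T\ge1$, then fixing the coins of the distinguisher gives a circuit of size $(Ts)^{O(1)}$. Thus $(Ts)^{O(1)}\ge2^{c_0(\kappa/2-1)}$, which implies the stated bound for a sufficiently small $c$.
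\end{proof}

\section{Applications}\label{sec:apps}

\subsection{Circulant Graphs}

\begin{proof}[Proof of Corollary~\ref{cor:cyclic}]
We may assume that $k$ is large. Every abelian group satisfies $\kappa(G,s)\le k/\log^2s$. Taking $s=k$ in Theorem~\ref{thm:upper} gives time $2^{O(k/\log k)}\cdot\poly$.

Next take $s=2^{(k\log k)^{1/3}}$. Then $(2+\kappa)\log(2+\kappa)=O(\log s)$, so the running time is $s^{O(1)}\cdot\poly$. If $m>s$, this is polynomial. If $m\le s$, we return the input unchanged.

For $G=\Z_N$ and $s^C<N$, we have $\kappa(G,s^C)=\Theta(k/\log^2s)$. Theorem~\ref{thm:lower} with $s=k^{O(1)}$ gives the bound $2^{\Omega(k/\log^2k)}$. With $s=\lceil2^{\delta k^{1/3}}\rceil$, it gives the bound $s^{\Omega(1/\delta^3)-C}$. For a small enough constant $\delta$, this exceeds any given polynomial in the input length.
\end{proof}

\subsection{Lattice Problems and Permutation Groups}

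\begin{proof}[Proof of Corollary~\ref{cor:poly}]
Suppose that a polynomial-time algorithm achieves size and distortion at most $(\log|G|)^a$. Given a large $n$, choose a prime $q=\Theta(n^{8a+9})$.

Let $N$ be the product of the primes up to $y$, where $y$ is least with $N\ge q^{n+1}$. By Chebyshev's estimates, both $y$ and $\log N$ are $O(n\log n)$. The group $\Z_N$ embeds efficiently in the symmetric group $S_r$ with $r\le y^2$: use one cycle for each prime, and let $g$ rotate every cycle by $g$ steps.

The regular representation of $S_r$, restricted to this subgroup, is a direct sum of copies of the regular representation of $\Z_N$. A sparsifier in $S_r$ of generators from the subgroup is therefore a sparsifier in $\Z_N$ with the same distortion.

Both $\log N$ and $\log|S_r|$ are at most $n^4$ for large $n$. So an algorithm for either family gives size and distortion at most $n^{4a}$ in $\Z_N$. Since $\lceil\log N\rceil\le n^2$, our choice of $q$ meets the conditions of Theorem~\ref{thm:reduction}. We obtain a polynomial-time distinguisher, contradicting Hypothesis~\ref{hyp:poly}.

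For the last assertion, apply Theorem~\ref{thm:selector} with $u=1$, $d=k$ and $\gamma=k^{O(1)}$. Then $\beta=k^{O(1)}$, and Theorem~\ref{thm:equiv}(1) applies.
\end{proof}

\subsection{Codes in the Lee Metric}

\begin{proof}[Proof of Corollary~\ref{cor:lee}]
Let $g_1,\dots,g_m\in G=\Z_q^r$ be the rows of the generator matrix. Put $f_g(z)=\|\langle g,z\rangle/q\|$. The Lee weight of the encoding of a message $z$ is $q\sum_if_{g_i}(z)$.

The diagonal matrices $M_g=\mathrm{diag}(f_g(z))_{z\in G}$ are length-dominated, by the triangle inequality in $\R/\Z$. The algorithm of Section~\ref{sec:equiv}, with the selector of Section~\ref{sec:upper}, therefore produces a Lee sparsifier with the same bounds.

For hardness, take $r=n+1$, $s=D=\lceil r^a\rceil$, $m=4s$ and $B=10n\sqrt{m+n}$. Let $q=r^{O(1)}$ be a prime with $q\ge\max(n^2,\,60D^2mB)$. Use the distinguisher of Theorem~\ref{thm:reduction}, with $\psi$ the identity. It accepts uniform vectors with probability at most $1/4$.

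In the LWE case, with probability at least $99/100$ the message $z=(1,-x)$ satisfies $f_{g_i}(z)\le B/q$ for all $i\ne j$. Since $q$ is prime, the average of $f_g$ over all messages is the same positive number for every $g\ne0$. Hence a sparsifier of distortion $D$ has $\sum_{i:g_i\ne0}\tw_i\le Dm$. If it drops $j$, then
\[
f_{g_j}(z)\le D\sum_{i\ne j}\tw_if_{g_i}(z)\le D^2mB/q .
\]
As $\langle g_j,z\rangle$ is uniform modulo $q$, the inequality $f_{g_j}(z)\le D^2mB/q$ has probability at most $(2D^2mB+1)/q\le1/20$. The acceptance probability is again at least $2/3-1/100-1/20$, contradicting Hypothesis~\ref{hyp:poly}.
\end{proof}

\section{Conclusions}

In every finite group, sparsifying a Cayley graph is polynomially equivalent to identifying a generator that is a short word in the others. For black-box groups this costs about $\sqrt{|G|}$ operations in the worst case. For explicit abelian groups it is a lattice problem, whose cost is governed by the large invariant factors.

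The algorithms, the equivalence, the reduction from LWE and the black-box lower bound are unconditional. The running-time lower bounds for explicit groups depend on the two stated hypotheses.

Several questions remain. Our algorithms lose polynomial factors in the size, and we do not know whether size $\widetilde O(k/\eps^2)$ is attainable in time $|G|^{o(1)}$ in every abelian group. The exponents in Theorems~\ref{thm:upper} and~\ref{thm:lower} differ by a factor $\log(2+\kappa)$, which reflects the gap between Hypothesis~\ref{hyp:exp} and the known lattice attacks. Finally, our hardness result for symmetric groups uses only an abelian subgroup. It would be interesting to know whether non-abelian structure makes the selection problem harder in explicit groups such as $S_r$ or $\mathrm{SL}_2(\F_p)$.

\end{document}
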